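# When is the decay of the Loschmidt echo in integrable systems exponential?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Loschmidt echo of weakly perturbed integrable systems, with controlled relative error, at times when it is exponentially small. For one-dimensional systems whose level shift is a power of the quantum number, Dubertrand and Goussev predicted an exponential decay. We prove that their formula fails in the semiclassical limit, and replace it by an explicit law that describes the decay, its end and the later recoveries. For the Dirichlet–Robin box, the true decay rate has a broad maximum 3.5% above their constant rate, which accounts for the agreement they observed. We then show that a truly exponential regime does exist, in any dimension $d$, when the level shift has a suitable complex critical point close to the wave packet. The echo then follows $At^{-d}e^{-\gamma t}$ over a number of time decades that diverges in the semiclassical limit, with $\gamma$ linear in the perturbation. We establish this law for coherent states of oscillators with a sextic perturbation, without any assumption on level spacings.

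## I. Introduction

The response of quantum motion to a small change $H_\lambda\to H_{\lambda+\epsilon}$ of the Hamiltonian is measured by the Loschmidt echo (LE),

$$
M(t)=|m(t)|^2,\qquad m(t)=\langle\Psi_0|e^{iH_{\lambda+\epsilon}t/\hbar}e^{-iH_\lambda t/\hbar}|\Psi_0\rangle . \tag{1}
$$

It was introduced by Peres [1] and is reviewed in Ref. [2].

For classically chaotic systems, exponential decay of the LE is the rule. Its rate is quadratic in $\epsilon$ in the golden-rule regime and independent of $\epsilon$ in the Lyapunov regime [3].

Integrable systems show a Gaussian decay [4], power laws [5] and recurrences [6]. Rigorous semiclassical limits of the LE are known on flat tori [7], but such limits do not resolve an exponentially small echo. Stretches of exponential decay have also been seen numerically [8]. Wang, Casati and Li interpreted them as a crossover between the Gaussian and algebraic regimes [9].

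Dubertrand and Goussev [10] proposed that the exponential decay is an asymptotic regime in its own right. They considered a level shift $\epsilon g'(\lambda)+\epsilon f'(\lambda)n^\nu$, with $\nu<1$ and $\nu\neq0$, and a Gaussian distribution of the quantum number $n$ around $n_0$. Expanding $n^\nu$ to third order and replacing a sum by an integral, they obtained

$$
M\simeq\frac At\,e^{-\gamma_{\rm DG}t},\qquad
\gamma_{\rm DG}=\frac{2|\nu|}{3(2-\nu)^2}\sqrt{\frac{(3-\nu)^3}{1-\nu}}\;\Omega,\qquad
\Omega=\frac{|\epsilon f'|n_0^\nu}{\hbar}. \tag{2}
$$

We know of no later estimate of the error of these two steps. Higher dimensions, where quasi-degenerate levels are an obstacle, were left open in Ref. [10].

In this paper we solve the same model without either step, and find that its decay is not exponential on any interval of the relevant time scale. We carry the solution over to the exact dynamics in the Dirichlet–Robin box. We then give a condition under which the decay really is exponential, in any dimension, and verify it for explicit Schrödinger operators.

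Our tools are classical. Poisson summation and complex saddles have long been used for collapses and revivals [11], and Pavlik has followed the saddle trajectories of the Jaynes–Cummings sum [12]. Cusps caused by competing saddles, and their relation to caustics, are known for survival probabilities [13]. What is new here is the decay laws themselves and the global contour estimates that prove them.

## II. Theory of the decay for power-law level shifts

For weak perturbations the LE amplitude reduces to the diagonal sum [1]

$$
m_D(t)=\sum_n w(n)\,e^{i[E_{\lambda+\epsilon}(n)-E_\lambda(n)]t/\hbar}, \tag{3}
$$

where $w(n)$ is the weight of the $n$th unperturbed eigenstate in $\Psi_0$. We write $M_D=|m_D|^2$. The difference $m-m_D$ is bounded in Secs. III and V.

As in Ref. [10], let $w$ be a Gaussian with centre $n_0$ and variance $(\Delta n)^2$, and take the level shift quoted above. Define

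$$
N=\frac{n_0^2}{(\Delta n)^2},\qquad \kappa=\frac{2\pi(\Delta n)^2}{n_0},\qquad s=\frac{|\nu|\Omega t}{N},\qquad \mu=1-\nu,\qquad \alpha=\frac{\pi}{2(\mu+1)} .
$$

Up to an overall phase and a possible complex conjugation,

$$
m_D=\sqrt{\frac N{2\pi}}\,\frac1{n_0}\sum_{n\ge1}a(n/n_0)\,e^{NF_0(n/n_0)},\qquad
F_K(z)=-\frac{(z-1)^2}2+\frac{isz^\nu}{\nu}-iKz, \tag{4}
$$

with $a=1$. For later use we allow any factor $a$ that is uniformly bounded at the summation points and that, for large $N$, is analytic and equal to $1+O(1/N)$ in each half-plane $\operatorname{Re}z\ge c>0$.

We take $N\to\infty$ at fixed $\kappa$ and $s$, so that $1\ll\Delta n\ll n_0$. We assume

$$
\kappa>\kappa_0=\begin{cases}\cot\alpha, & \nu<0,\\ \cot(\pi\mu/4), & 0<\nu<1.\end{cases} \tag{5}
$$

In both cases $\kappa_0>1$. For $\nu=-2$, the condition holds whenever $(\Delta n)^2>0.39\,n_0$.

We first locate the saddles of $F_K$, for $K=0$ and for $K>\kappa_0$. Write $z=re^{i\theta}$, and let $\Sigma$ be the convex sector $|\theta|<\alpha$. In $\Sigma$, the function

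$$
F_K''=-1-i\mu s z^{-\mu-1}
$$

has negative imaginary part, so its average over any segment is nonzero. Hence $F_K'$ is injective, and $\Sigma$ contains at most one saddle. The saddle equation is

$$
z^\mu(z-1+iK)=is . \tag{6}
$$

Its real and imaginary parts give

$$
r=\frac{\cos\mu\theta+K\sin\mu\theta}{\cos(\mu+1)\theta},\qquad
s=r^\mu\,\frac{\sin\theta+K\cos\theta}{\cos(\mu+1)\theta}. \tag{7}
$$

Put $\theta_0=0$, and $\theta_K=\mu^{-1}\operatorname{arccot}K$ for $K>\kappa_0$. By Eq. (5), $\theta_K<\min(\alpha,\pi/4)$. As $\theta$ runs from $-\theta_K$ to $\alpha$, both $r$ and $s$ are positive, and $s$ goes from $0$ to $\infty$. It does so monotonically, by uniqueness, and $s=K$ at $\theta=0$.

Thus, for every $s>0$, there is exactly one saddle $z_K$ in $\Sigma$. It is nondegenerate and analytic in $s$. The real part of $F_K'=0$ reads $\operatorname{Re}z_K-1=sr^{-\mu}\sin\mu\theta$, so

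$$
\operatorname{sgn}\operatorname{Im}z_K=\operatorname{sgn}(\operatorname{Re}z_K-1)=\operatorname{sgn}(s-K). \tag{8}
$$

Using Eq. (6), we write the exponent at the saddle as

$$
\Phi_K(s)\equiv-\operatorname{Re}F_K(z_K)
=\operatorname{Re}\left[\frac{(z_K-1)^2}2-\frac{z_K(z_K-1)}\nu\right]+\frac{\mu K}{\nu}\operatorname{Im}z_K . \tag{9}
$$

Next we turn the sum into two contour integrals. Fix an integer $j\ge0$ and a time $s$ with

$$
K_+\equiv j\kappa<s<(j+1)\kappa\equiv K_- .
$$

By Eq. (8), $z_{K_+}$ lies above the real axis and $z_{K_-}$ below it. Let $Q=e^{-2\pi in_0z}=e^{-iN\kappa z}$. The function $Q^{j+1}/(1-Q)=-Q^j/(1-Q^{-1})$ has residue $1/(2\pi in_0)$ at each point $n/n_0$. Therefore

$$
\frac1{n_0}\sum_{n>cn_0}a\,e^{NF_0}
=\int_{C_+}\frac{a\,e^{NF_{K_+}}}{1-Q^{-1}}\,dz+\int_{C_-}\frac{a\,e^{NF_{K_-}}}{1-Q}\,dz , \tag{10}
$$

where $C_\pm$ run from a real point $c$ to infinity above and below the axis. The vanishing of the contribution at infinity is checked below.

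To choose the paths, note that the second derivative of $\operatorname{Re}F_K$ along a line of direction $e^{i\beta}$ is

$$
\operatorname{Re}\big(e^{2i\beta}F_K''\big)=-\cos2\beta-\mu sr^{-\mu-1}\sin[(\mu+1)\theta-2\beta]. \tag{11}
$$

*Lower path.* Draw the line of direction $\beta=-\pi/4$ through $z_{K_-}$. It meets the real axis at $c=\operatorname{Re}z_{K_-}+\operatorname{Im}z_{K_-}$. We have $0<c<1$, by Eq. (8) and $\theta_K<\pi/4$. Expression (11) is negative for this direction throughout $\Sigma$, so $\operatorname{Re}F_{K_-}$ is strictly concave on the line, with its maximum at the saddle. Comparison with the value at $c$ gives

$$
\Phi_{K_-}<\tfrac12(1-c)^2<\tfrac12 . \tag{12}
$$

For $0<\nu<1$ we have $\alpha>\pi/4$. The half-line starting at $c$ then stays in $\Sigma$, and we take it as $C_-$.

For $\nu<0$ we have $\alpha<\pi/4$. We follow the line until it meets the ray $\theta=-\alpha$, and continue outward along that ray. There $F_K'=1-iK-(r+sr^{-\mu})e^{-i\alpha}$, and by Eq. (5),

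$$
\partial_r\operatorname{Re}F_{K_-}=\cos\alpha-K_-\sin\alpha-(r+sr^{-\mu})\cos2\alpha<0 .
$$

In both cases the saddle is the unique maximum on $C_-$.

*Upper path.* We leave the same point $c$ vertically. For $\nu<0$ we turn onto the ray from the origin through $z_{K_+}$. For $0<\nu<1$ we turn onto the horizontal line through $z_{K_+}$. The turn comes before the saddle, because $c<1<\operatorname{Re}z_{K_+}$.

On the second leg, expression (11) is at most $-\cos2\theta<0$ in the first case and at most $-1$ in the second. The saddle is therefore the unique maximum on that leg. On the vertical leg, expression (11) is at least $1$. There $\operatorname{Re}F_{K_+}$ is convex and bounded by its end values. One end value is $-(1-c)^2/2$, and the other is strictly below $-\Phi_{K_+}$.

We close the contours by vertical segments $\operatorname{Re}z=X$ that pass midway between poles. On them $Q<0$, so the denominators are at least $1$. For $\nu<0$ the Gaussian factor makes their contribution vanish as $X\to\infty$. For $0<\nu<1$ the real part of the exponent on them is at most $N[(1-c-K_-)X+O(X^\nu)]$, which tends to $-\infty$ because $K_->1$.

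Finally, we displace the initial pieces of both paths by $O(1/n_0)$, so that they start midway between two poles. This changes $NF_K$ by $O(1)$ and keeps the denominators bounded away from zero. Near the saddles, the denominators equal $1$ up to exponentially small terms.

Laplace's method [14] now applies. If the maximum of $\operatorname{Re}F$ along an absolutely convergent contour integral is attained only at an interior nondegenerate saddle, and is not approached elsewhere, the integral of $e^{NF}$ equals $[-NF''/2\pi]^{-1/2}e^{NF}[1+O(1/N)]$, evaluated at that saddle. The omitted terms $n<cn_0$ contribute $O(\sqrt Ne^{-N(1-c)^2/2})$ to Eq. (4). By Eq. (12), both they and the vertical leg are negligible. We obtain, for $j\kappa<s<(j+1)\kappa$,

$$
m_D=\sum_{K=j\kappa,\,(j+1)\kappa}\frac{e^{NF_K(z_K)}}{\sqrt{1+i\mu sz_K^{-\mu-1}}}\,\big[1+O(1/N)\big]. \tag{13}
$$

To see which term dominates, we differentiate $\Phi_K$ and use $F_K'(z_K)=0$:

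$$
\frac{d\Phi_K}{ds}=\frac{r^\nu\sin\nu\theta}{\nu}. \tag{14}
$$

This has the sign of $s-K$, and $\Phi_K(K)=0$. Across the interval, $\Phi_{j\kappa}$ rises from zero while $\Phi_{(j+1)\kappa}$ falls to zero, so they cross exactly once. Away from the crossing,

$$
-\lim_{N\to\infty}\frac{\ln M_D}{2N}=\min\{\Phi_{j\kappa}(s),\Phi_{(j+1)\kappa}(s)\}<\frac12 . \tag{15}
$$

The first decay ends at the root $s_c\in(0,\kappa)$ of $\Phi_0=\Phi_\kappa$, after which the echo recovers. For $0<s<s_c$,

$$
M_D=\frac{e^{-2N\Phi_0(s)}}{|1+\mu(1-1/z_0)|}\,\big[1+O(1/N)\big]. \tag{16}
$$

Equations (13), (15) and (16), made explicit by Eqs. (7) and (9), are our first main result. On the same interval, Eq. (16) holds uniformly for all larger values of $\kappa$, including $\Delta n\gg\sqrt{n_0}$. Indeed, we can keep the same paths, and increasing $K_-$ only lowers $\operatorname{Re}F_{K_-}$ on $C_-$.

These results rule out Eq. (2). Each $\Phi_K$ is analytic in $s$. At small $s$ we have $\Phi_0\simeq s^2/2$, which is the known Gaussian decay, and for $K>0$ there is a strict minimum at $s=K$. Hence no branch is linear in time on any interval. Moreover, Eq. (2) was proposed for $s\gg1$, where it makes $-N^{-1}\ln M$ grow without bound. By Eq. (15), the true limit stays below $1$.

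The instantaneous rate $\Gamma=2N\,d\Phi_0/dt$ follows from Eqs. (7) and (14):

$$
\Gamma=2\Omega\,\sin(|\nu|\theta)\left[\frac{\cos(1-\nu)\theta}{\cos(2-\nu)\theta}\right]^{\nu},\qquad 0<\theta<\alpha . \tag{17}
$$

The logarithm of the bracket is increasing and strictly convex. Indeed, its first derivative vanishes at $\theta=0$, and its second derivative is $(\mu+1)^2\sec^2(\mu+1)\theta-\mu^2\sec^2\mu\theta>0$.

For $0<\nu<1$, the rate therefore grows monotonically. For $\nu<0$, it is strictly log-concave in $\theta$ and vanishes at both ends, so it has a single maximum $\Gamma_{\max}$. If this maximum comes before $s_c$, the decay looks exponential around it.

The source of Eq. (2) can now be identified. The function $z^\nu/\nu$ has no critical points. Its cubic Taylor polynomial about $z=1$ has two, at

$$
z-1=\frac{\mu\pm i\sqrt{\mu(\mu+2)}}{\mu(\mu+1)},
$$

and its critical values have imaginary parts $\pm\gamma_{\rm DG}/(2|\nu|\Omega)$. These points lie at a distance of order one from $z=1$, where the neglected terms in the exponent are as large as the retained ones.

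## III. Wave packet in a Dirichlet–Robin box

We now apply Eq. (13) to the exact dynamics of the example in Ref. [10]. Let $\hbar=1$ and $H_\lambda=-\partial_x^2$ on $(0,1)$, with $\psi(0)=0$ and $\psi'(1)+\lambda\psi(1)=0$. We fix $\lambda>0$ and take $0<|\epsilon|\le\lambda/2$. The initial state is the restriction to the box of

$$
\Psi_0(x)=(\pi\sigma^2)^{-1/4}e^{ip_0(x-x_0)-(x-x_0)^2/2\sigma^2}.
$$

The parameters of Sec. II will be

$$
n_0=p_0/\pi,\qquad N=2\sigma^2p_0^2,\qquad \kappa=1/(\sigma^2p_0),\qquad \nu=-2 .
$$

We assume $\kappa\ell\ge\sqrt2$, where $\ell=\min(x_0,1-x_0)$. This implies condition (5).

The eigenfunctions are $\psi_n=B_n\sin k_nx$, with energies $k_n^2$. Writing $\tilde n=n-\frac12$, we have

$$
k_n=\pi\tilde n+\arctan\frac\lambda{k_n},\qquad
B_n^2=\frac{2(k_n^2+\lambda^2)}{k_n^2+\lambda^2+\lambda},\qquad
\frac{\partial k_n^2}{\partial\lambda}=\frac{2k_n^2}{k_n^2+\lambda^2+\lambda}. \tag{18}
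$$

We first bound the off-diagonal terms. Equation (18) gives $\|\partial_\lambda\psi_n\|\le C/n$. The unitary operator $\mathcal U$ that maps $\psi_n(\lambda)$ to $\psi_n(\lambda+\epsilon)$ therefore satisfies

$$
\|\mathcal U-1\|^2\le\sum_n\|\psi_n(\lambda+\epsilon)-\psi_n(\lambda)\|^2=O(\epsilon^2).
$$

The operator $\mathcal U^\dagger H_{\lambda+\epsilon}\,\mathcal U$ is diagonal in the unperturbed basis, and substituting it for $H_{\lambda+\epsilon}$ in Eq. (1) yields $m_D$. Hence, for all times and all initial states,

$$
|m-m_D|\le2\|\mathcal U-1\|\le C(\lambda)|\epsilon| . \tag{19}
$$

Next consider the phases. For large $|\tilde n|$, Eq. (18) defines an analytic function $k=\pi\tilde n+O(1/\tilde n)$ of complex $\tilde n$. Integration over $\lambda$ gives

$$
E_{\lambda+\epsilon}-E_\lambda=2\epsilon-\frac{\delta}{\pi^2\tilde n^2}+O\!\left(\frac{\epsilon}{\tilde n^4}\right),\qquad
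\delta=2\int_\lambda^{\lambda+\epsilon}l(l+1)\,dl . \tag{20}
$$

Thus $\Omega=|\delta|/p_0^2$. With $z=\tilde n/n_0$ and $\operatorname{Re}z\ge c$, the remainder changes the phase by $O(N/n_0^2)=O(1/N)$.

For the weights, we extend the overlap integrals to the whole line. One integration by parts bounds the change of the $n$th overlap by a power of $N$ times $e^{-\ell^2/2\sigma^2}/k_n$. Here $\ell^2/2\sigma^2=N\kappa^2\ell^2/4\ge N/2$. The full-line overlaps are Gaussian integrals, and their squared moduli are

$$
\tfrac12B_n^2\sqrt\pi\,\sigma\,e^{-\sigma^2(k_n-p_0)^2}+O\big(\sigma e^{-\sigma^2k_n^2-N/2}\big). \tag{21}
$$

By the Cauchy–Schwarz inequality, replacing $w(n)$ by the first term changes $m_D$ by at most a power of $N$ times $e^{-N/2}$. This is negligible by Eq. (12).

The difference $\sigma^2[(k-p_0)^2-(\pi\tilde n-p_0)^2]$ is $O(\sigma^2)=O(1/N)$ for $\operatorname{Re}z\ge c$, and $O(1)$ at all summation points. All remaining corrections can thus be absorbed into the factor $a$ of Eq. (4). The half-integer lattice replaces $Q$ by $-Q$, which affects only the signs of the two terms in Eq. (13).

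Equation (13) therefore gives the exact amplitude up to the error (19). In particular, for $0<s=2\Omega t/N<s_c$,

$$
|m(t)|=\frac{\exp\{-\tfrac N2\operatorname{Re}[(z-1)(2z-1)]\}}{|4-3/z|^{1/2}}\,\big[1+O(1/N)\big]+O(\epsilon), \tag{22}
$$

where $z$ is the root of $z^3(z-1)=is$ with $0<\arg z<\pi/8$.

The rate (17) becomes $\Gamma=2\Omega\sin2\theta\cos^24\theta/\cos^23\theta$. It is largest when $\cot2\theta=4\tan4\theta-3\tan3\theta$, that is, at $\theta\approx0.209$ and $s\approx0.55$. This gives

$$
\Gamma_{\max}\approx0.556\,\Omega,\qquad\text{whereas}\qquad \gamma_{\rm DG}=\tfrac5{12}\sqrt{\tfrac53}\;\Omega\approx0.538\,\Omega . \tag{23}
$$

The rate stays within 10% of its maximum for $0.25\le s\le1.4$. Over this range $\Phi_0$ grows from about $0.02$ to $0.175$.

The middle curve of Fig. 2 in Ref. [10] has $N=32$ and $\kappa=25$, for which $s_c\approx1.5$. The leading term of Eq. (22) then predicts a nearly straight drop of $\ln M$ through about four orders of magnitude, with a slope close to $\gamma_{\rm DG}$. This matches what was reported there.

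The closeness in Eq. (23) does not extend to all exponents. As $\nu\to0^-$, Eq. (17) gives $\Gamma_{\max}/(|\nu|\Omega)\to\pi/2$, and so $\Gamma_{\max}/\gamma_{\rm DG}\to\pi/\sqrt3$.

## IV. Theory of the exponential decay in $d$ dimensions

The critical points behind Eq. (2) are artifacts of the truncation. We now show that an actual complex critical point, at a distance of order $\Delta n$ from the packet, does produce exponential decay.

Let $n$ be a vector of $d$ quantum numbers. Put $\Delta=\Delta n\gg1$, $u=(n-n_0)/\Delta$ and $R=\Delta^{1/4}$. We assume that, in the cube $|u_l|\le R+1$,

$$
w(n)=\frac{a(u)\,e^{-u\cdot u/2}}{(2\pi\Delta^2)^{d/2}},\qquad
E_{\lambda+\epsilon}(n)-E_\lambda(n)=\text{const}+\epsilon\,\mathcal E\left[v(u)+\frac{\rho(u)}{\Delta}\right], \tag{24}
$$

where $\mathcal E$ is an energy scale and the following conditions hold.

(i) The function $v$ is a fixed real cubic polynomial. It has a critical point $u_*=\xi_*+iy$ at which the matrix $P=\operatorname{Im}v''(u_*)$ is positive definite.

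(ii) The functions $a$ and $\rho$ are real for real $u$ and analytic for $|\operatorname{Re}u_l|\le R+1$, $|\operatorname{Im}u_l|\le1+|y|$. There, $\rho(0)=0$, and both $\Delta|a-1|$ and $|\nabla\rho|$ are at most $C(1+|u|)^3$.

(iii) The total weight outside the cube $|u_l|\le R$ is $O(e^{-R^2/4})$.

Condition (i) holds for $v=\sum_l(u_l^3/3+\eta_l^2u_l)$ with $\eta_l>0$. Since the critical point is nondegenerate, it also holds for all nearby cubics, separable or not. In one dimension, Eq. (24) is the Taylor expansion of an analytic level shift about an inflection point of small slope. It describes a maximum and a minimum of the shift that have just merged and left the real axis.

Define $T=|\epsilon\mathcal E|t/\hbar$. By complex conjugation we may assume $\epsilon\mathcal E>0$. We consider the window

$$
1\le T\le c_0\Delta^{1/2}, \tag{25}
$$

with a small constant $c_0$ that does not depend on $\Delta$.

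We first replace the sum by an integral, one variable at a time, keeping the others real. Consider the rectangle $|\operatorname{Im}u_l|\le1$ whose vertical sides pass midway between lattice points just beyond $\pm R$. Let $Q=e^{-2\pi in_l}$. As in Eq. (10), the sum minus the integral equals the integral of the summand times $Q/(1-Q)$ over the lower half of the boundary, plus the same with $Q^{-1}/(1-Q^{-1})$ over the upper half.

These kernels are bounded by $2e^{-2\pi\Delta|\operatorname{Im}u_l|}$. For small $c_0$, the imaginary part of the phase is at most

$$
CTR^2|\operatorname{Im}u_l|\le\pi\Delta|\operatorname{Im}u_l|
$$

in modulus. The error is thus $O(e^{-R^2/2}+e^{-\pi\Delta})$ times a Gaussian in the other variables. Together with (iii), this gives, up to a phase,

$$
m_D=(2\pi)^{-d/2}\int_{\rm cube}a\,e^{-u\cdot u/2}\,e^{iT(v+\rho/\Delta)}\,d^du+O(e^{-R^2/4}). \tag{26}
$$

Next we shift the cube by $iy$. Since $v$ is cubic, for real $\xi$ and $\vartheta$ we have

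$$
\operatorname{Im}v(\xi+i\vartheta y)=\vartheta\,y\cdot\nabla v(\xi)-\tfrac16\vartheta^3\,y\cdot Py .
$$

The function $y\cdot\nabla v(\xi)$ is quadratic, with Hessian $P$. The imaginary part of $\nabla v(u_*)=0$ shows that it is stationary at $\xi_*$. The real part shows that its value there is $y\cdot Py/2$. With $\zeta=\xi-\xi_*$, it follows that

$$
\operatorname{Im}v(\xi+i\vartheta y)=\frac\vartheta2\left[\zeta\cdot P\zeta+(3-\vartheta^2)\,b\right],\qquad
b=\operatorname{Im}v(u_*)=\frac{y\cdot Py}3>0 . \tag{27}
$$

For $0\le\vartheta\le1$ this is at least $\vartheta b$, while $|\operatorname{Im}\rho|/\Delta\le C\vartheta\Delta^{-1/4}$. The oscillating factor therefore has modulus at most $1$ during the shift. By Cauchy's theorem, the shift changes the integral only by the contribution of the side faces, which is $O(e^{-R^2/2})$.

On the shifted cube, $|e^{iTv}|=e^{-bT-T\zeta\cdot P\zeta/2}$. For large $\Delta$ we also have

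$$
\frac{T|\operatorname{Im}\rho|}{\Delta}\le\frac{CT(1+R|\zeta|^2)}{\Delta}\le1+\frac T4\,\zeta\cdot P\zeta ,
$$

and hence

$$
|a\,e^{iT\rho/\Delta}-1|\le C\,\frac T\Delta\,(1+|u|)^4\,e^{T\zeta\cdot P\zeta/4}.
$$

Replacing $a\,e^{iT\rho/\Delta}$ by $1$ thus costs $O(T/\Delta)\,T^{-d/2}e^{-bT}$. In the window (25), $T/\Delta\le c_0^2/T$.

The remaining integrand does not depend on $\Delta$, and we may extend the integration to $\mathbb R^d+iy$. On this plane $\operatorname{Im}v$ has its only minimum at the nondegenerate critical point $u_*$. The $d$-dimensional form of Laplace's method [14] gives

$$
e^{-u_*\cdot u_*/2}\,e^{iTv(u_*)}\det[-iTv''(u_*)]^{-1/2}\,\big[1+O(1/T)\big].
$$

Finally, if $c_0\le1/(8b)$, then $e^{-R^2/4}\le e^{-2bT}$, so the additive errors are negligible. We conclude that, uniformly in the window (25),

$$
M_D(t)=\frac{e^{|y|^2-|\xi_*|^2}}{|\det v''(u_*)|}\,\frac{e^{-\gamma t}}{T^{d}}\,\big[1+O(1/T)\big],\qquad
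\gamma=\frac{2|\epsilon\mathcal E|}{\hbar}\operatorname{Im}v(u_*). \tag{28}
$$

Equation (28) is our second main result. Both the ratio of the final to the initial time of the window and the total fall of $\ln M_D$ grow like $\Delta^{1/2}$. This exponential law is therefore an asymptotic regime and not a crossover.

## V. Oscillators with a sextic perturbation

To realize Eq. (28), set $\hbar=1$ and consider

$$
H_0=\sum_{l=1}^d\frac{\omega_l}2\,(p_l^2+q_l^2),\qquad H_\epsilon=H_0+\epsilon W(q). \tag{29}
$$

We assume only that $k\cdot\omega\ne0$ for integer vectors with $0<\sum_l|k_l|\le3$. This allows $\omega=(1,\sqrt2)$, which has arbitrarily close levels, and $\omega=(1,3)$, which has unbounded degeneracies.

Let $\Psi_0$ be a coherent state with mean occupation $n_0$ in each mode, and put $\Delta=\sqrt{n_0}$. Its Poisson weights satisfy (ii) by Stirling's formula and (iii) by the Chernoff bound.

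The diagonal matrix elements of the even powers of a coordinate are, with $h=n+\frac12$,

$$
\langle q^2\rangle=h,\qquad \langle q^4\rangle=\tfrac32h^2+\tfrac38,\qquad \langle q^6\rangle=\tfrac52h^3+\tfrac{25}8h . \tag{30}
$$

These relations are triangular. For any cubic $v$ satisfying (i), there is therefore a sextic polynomial $W$, even in each coordinate, whose diagonal part is

$$
V(n)=\Delta^3\,v\big((n-n_0)/\Delta\big).
$$

Its coefficients of degree $2m$ are $O(n_0^{3-m})$. If $\epsilon W$ is not bounded below, any self-adjoint realization of $H_\epsilon$ may be used.

We control the off-diagonal part by one step of averaging, which avoids the perturbed eigenstates altogether. Expand $W-V$ in monomials of ladder operators. Each monomial changes $n$ by a vector $2k$ with $0<\sum_l|k_l|\le3$. Dividing it by $-2k\cdot\omega$ defines an operator $S$ with $[H_0,S]=V-W$. For $\varphi(t)=e^{-i(H_0+\epsilon V)t}\Psi_0$, direct substitution gives

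$$
(i\partial_t-H_\epsilon)(1+\epsilon S)\varphi=\epsilon^2(SV-WS)\varphi . \tag{31}
$$

The state $\varphi(t)$ has the same Poisson weights at all times. A ladder monomial of degree $m$ therefore maps it to a vector of norm $O(n_0^{m/2})$. It follows that $\|S\varphi\|\le Cn_0^3$ and $\|(SV-WS)\varphi\|\le Cn_0^6$. By Duhamel's formula,

$$
\Big|m(t)-\sum_nw(n)e^{i\epsilon V(n)t}\Big|\le C\big(|\epsilon|n_0^3+\epsilon^2n_0^6\,t\big). \tag{32}
$$

The sum has the form (24), with $\mathcal E=n_0^{3/2}$ and $\rho=0$. In the window (25), the right-hand side is at most $C|\epsilon|n_0^5$. The exact LE thus obeys Eq. (28) for all $1\le T\le c_0n_0^{1/4}$ such that

$$
|\epsilon|\,n_0^5\le T^{-1-d/2}e^{-bT}. \tag{33}
$$

For sufficiently weak perturbations this is the whole window.

As an example, take $d=1$, $\epsilon>0$, a fixed $\eta>0$ and $J=n_0+\frac12$, with

$$
W=\tfrac2{15}q^6-\tfrac23Jq^4+\big(J^2+\eta^2n_0-\tfrac5{12}\big)q^2 . \tag{34}
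$$

Both Hamiltonians are then integrable. By Eq. (30), $v=u^3/3+\eta^2u$ up to a constant, so $u_*=i\eta$ and

$$
M(t)=\frac{e^{\eta^2}}{2\eta\,\epsilon n_0^{3/2}\,t}\,\exp\!\Big(-\tfrac43\eta^3\epsilon n_0^{3/2}\,t\Big)\big[1+O(1/T)\big]. \tag{35}
$$

## VI. Discussion and conclusion

We have separated two phenomena that look alike on a logarithmic plot. For power-law level shifts with $\nu<0$, the apparent exponential decay is the neighbourhood of an inflection point of the rate function $\Phi_0$. This supports the crossover picture of Ref. [9], and Eqs. (15)–(17) give its slope and the time at which the decay ends. An asymptotic exponential regime appears when the level shift has a complex critical point of type (i) near the packet. Equation (35) shows that the form $At^{-1}e^{-\gamma t}$ proposed in Ref. [10] does occur, although in a different class of systems. In both cases the rate is linear in the perturbation, as Ref. [10] emphasized.

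Equations (28) and (32) also answer, for the systems of Sec. V, the question about higher dimensions raised there. The prefactor becomes $t^{-d}$. Quasi-degeneracies are harmless, because only the few frequency combinations present in the perturbation enter the error bound.

Our results have three limitations. Section II does not treat packets narrower than condition (5) allows, or the instants $s=j\kappa$ at which a saddle crosses the real axis. The bounds (19) and (32) are additive, so following the exact echo to exponentially small values requires an exponentially weak perturbation in our proofs. Finally, the form (24) requires a nearly flat level shift at the packet centre, so it is not generic. It would be interesting to determine how the exponential regime is modified by stronger perturbations, and by low-order resonances between the frequencies.
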